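\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm,physics,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\id}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Co-transmission of classical data and continuous-variable entanglement\\ at the Helstrom and repeaterless limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classically-modulated quantum communication (CMQC) scheme of Zaunders and Ralph, one optical pulse carries both a classical symbol and half of an entangled state. Their receiver needs more signal power than heterodyne detection, and at a fixed bit-error rate the errors drive its entanglement rate to zero at finite loss. We show that neither penalty is necessary. For any measurement of the symbol, we bound the entanglement lost by a quantity proportional to both an error probability and the repeaterless capacity. We then construct a pulse-by-pulse receiver whose error at high loss tends to the Helstrom limit, and which retains all but an exponentially small fraction of the pure-loss capacity. A variant attains that capacity exactly in the high-loss limit, with the Helstrom error exponent. Both receivers are non-Gaussian. Finally, we find the exact trade-off for Gaussian receivers under pure loss, and show that they cannot reach this performance.
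\end{abstract}

\maketitle

\section{Introduction}
Quantum networks need shared entanglement for teleportation, key distribution and repeater operation \cite{azuma}. They will also carry classical traffic, and it is natural to ask whether the same pulses can serve both purposes.

Continuous-variable states allow this in a simple way, since a classical symbol can be added to any state as a phase-space displacement. Simultaneous quantum-classical communication (SQCC) uses this encoding for key distribution \cite{qi,kumar,enhanced}, but its receiver destroys the state. Zaunders and Ralph proposed teleporting the received mode and reading the symbol from the teleporter's outcomes \cite{general}, and analysed this scheme for two-mode squeezed vacuum \cite{source}. Their lower bound on the distillable entanglement is the reverse coherent information (RCI) \cite{rci}. It vanishes near $27$ dB of loss at a bit-error rate $e_C=10^{-6}$, and near $55$ dB at $e_C=10^{-9}$. A better teleporter also demands a stronger classical signal.

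The two tasks are well understood separately. Symbol detection is limited by the Helstrom bound \cite{helstrom}, whose exponent is four times that of heterodyne detection \cite{nair} and which has a nondestructive implementation \cite{han}. Entanglement distribution over pure loss is limited by the repeaterless (PLOB) bound \cite{plob}, whose finite-energy form was found recently \cite{finite,finite2}. Trade-off coding \cite{ds,whg} combines classical and quantum communication, but it decodes long blocks collectively, and without assistance it generates no entanglement beyond $3$ dB of loss.

In this work, we show that both limits can be approached on the same pulse, with Alice's transmitter unchanged and each symbol decided on arrival. The main difficulty is that the entanglement rate is of the order of the transmissivity $\eta$. A penalty that depends only on the error rate, however small, therefore exceeds it at high loss. We prove a bound in which the penalty is also of order $\eta$.

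Section \ref{sec:protocol} sets out the protocol. Section \ref{sec:analysis} analyses the teleporter, bounds the cost of a general measurement and constructs our receiver. Section \ref{sec:results} states the resulting performance and compares it with Ref.~\cite{source}, and Section \ref{sec:discussion} discusses its scope. The longer derivations are in the appendices.

\section{Protocol description}\label{sec:protocol}
\textbf{State preparation and classical modulation.} Alice prepares a two-mode squeezed vacuum with $N=\sinh^2r_A>0$ photons per mode. She keeps mode $A$ and displaces the other mode according to a uniformly random, Gray-labelled quadrature phase-shift-keyed (QPSK) symbol $k\in\{1,2,3,4\}$. She keeps a record of $k$.

\textbf{Transmission.} The channel has transmissivity $0<\eta<1$ and excess noise $\e\ge0$, as in Ref.~\cite{source}. Bob's mode $B$ arrives displaced by
\begin{equation}
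\alpha_k=\sqrt n\,e^{i(2k-1)\pi/4},
\end{equation}
so $n$ is the number of received signal photons.

\textbf{Demodulation.} Bob measures each pulse separately. He decides on the symbol immediately from his outcome $z$, and stores the post-measurement state. We write $e_S$ and $e_C\le e_S$ for the symbol- and bit-error rates.

\textbf{Distillation.} Bob later sends $z$ to Alice, and they run the hashing protocol \cite{dw} with communication from Bob to Alice only. Any rate based on the RCI, including that of Ref.~\cite{source}, already assumes this backward channel. No forward side channel is used.

\section{Analysis}\label{sec:analysis}
Entropies and rates are in nats. Let $\hat\ell$ be the number operator and $\sigma_a$ the thermal state with $a$ photons, whose entropy is $g(a)=(a+1)\ln(a+1)-a\ln a$. We write $Q(\omega)=\frac12\mathrm{erfc}(\omega/\sqrt2)$, and $\Phi=-\ln(1-\eta)$ for the repeaterless bound.

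\subsection{The shared state and its entanglement}
Apart from the displacement, the received state is a Gaussian state $\rho_{AB}$ with photon numbers $N$ and $m$ and correlation $c=\langle\hat a\hat b\rangle$, where
\begin{equation}
m=\eta(N+\e/2),\qquad c^2=\eta N(N+1).
\end{equation}
Its RCI is \cite{gaussian}
\begin{align}
\R_0&=g(N)-g(\nu_+)-g(\nu_-),\label{eq:R0}\\
2\nu_\pm&=\sqrt{(N+m+1)^2-4c^2}-1\pm(N-m).\notag
\end{align}
This is our benchmark, the rate with no classical data and no receiver in the way.

For pure loss, $\R_0=g(N)-g((1-\eta)N)$. This equals the two-way assisted capacity at mean input photon number $N$ \cite{finite,finite2}, and no protocol at any energy exceeds $\Phi$ \cite{plob}. Integrating $g'(a)\ge1/a-1/(2a^2)$ gives
\begin{equation}
\R_0\ge\Phi\left[1-\frac1{2N(1-\eta)}\right]\qquad(\e=0).\label{eq:R0low}
\end{equation}

In our protocol Alice holds $A$, $k$ and a copy of $z$. The hashing inequality \cite{dw,rci} for this state gives the achievable rate
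\begin{equation}
\R=\mathbb E_{k,z}\left[S(\rho_{A|k,z})-S(\rho_{AB|k,z})\right].\label{eq:R}
\end{equation}
Reference \cite{source} averages the state over $k$ and $z$ before evaluating the entropies, which turns a wrong re-displacement into noise. In Eq.~\eqref{eq:R}, a wrong re-displacement is a local unitary known to Alice and has no effect.

\subsection{Teleportation with the outcome retained}
Hofmann \emph{et al.} \cite{hofmann} showed that a teleporter of squeezing $r_B$ is equivalent, up to an outcome-dependent displacement, to a beamsplitter that taps a fraction $t=1/\cosh^2r_B$ of the mode into a heterodyne detector. The outcome $z$, rescaled by $1/\sqrt t$, is a complex Gaussian with mean $\alpha_k$ and variance $m+1/t$. Hence
\begin{equation}
e_C=Q\left(\sqrt{\frac{nt}{1+mt}}\right).\label{eq:ber}
\end{equation}
Given $k$ and $z$, the remaining state is a locally displaced copy of one Gaussian state $\rho_t$. Gaussian conditioning gives its moments,
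\begin{equation}
\begin{gathered}
N_t=N-\frac{tc^2}{1+mt},\\
m_t=\frac{(1-t)m}{1+mt},\qquad c_t=\frac{\sqrt{1-t}\,c}{1+mt}.
\end{gathered}
\end{equation}
So $\R$ equals $\R_t$, defined by Eq.~\eqref{eq:R0} with these moments. It does not depend on $n$ or $e_C$. For pure loss,
\begin{equation}
\R_t=g\left(\frac{(1-\eta t)N}{1+mt}\right)-g\left(\frac{(1-\eta)N}{1+mt}\right),\label{eq:Rt}
\end{equation}
which is positive at every loss when $t<1$.

Bob can report $z$ on a grid. As the mesh shrinks, the conditional covariance tends uniformly to that of $\rho_t$, so the rate approaches $\R_t$ by Gaussian extremality \cite{wolf}.

\subsection{Entanglement cost of a general measurement}
The teleporter extracts a complex number when only two bits are wanted. Suppose instead that Bob chooses a positive operator-valued measure (POVM) $\{M_j\}$ with one outcome per symbol, and implements it with Kraus operators $\sqrt{M_j}$. Define
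\begin{equation}
M_j^k=\hat D^\dagger(\alpha_k)M_j\hat D(\alpha_k),\qquad \sigma_m^+=\hat\ell\sigma_m/m.
\end{equation}
The state $\sigma_m^+$ is the photon-added thermal state. Let
\begin{equation}
q=\max_k\ \max_{\sigma\in\{\sigma_m,\sigma_m^+\}}\Tr[(\id-M_k^k)\sigma]
\end{equation}
be the largest error probability, with or without one photon added to the noise.

\begin{proposition}\label{prop:cost}
For all $\eta$, $\e$, $N$ and every POVM with $q\le1/5$,
\begin{equation}
\R\ge\R_0-2q(N+1)\Phi.\label{eq:cost}
\end{equation}
\end{proposition}

The proof, in Appendix \ref{app:cost}, applies to any finite alphabet of displacements. The loss of rate is at most the information that Bob's decision carries about Alice's mode. That information is small both because errors are rare and because the modes are weakly correlated, and the proof shows that these two factors multiply.

As an example, let $M_j$ be the integral of $\dyad{\beta}/\pi$ over the $j$th quadrant. This \emph{quadrant receiver} has the error rate of destructive heterodyne detection, $e_C=Q(\omega)$ with $\omega^2=n/(1+m)$. Since $\sigma_m^+=\sigma_m+(1+m)\partial_m\sigma_m$, its bit-error rate on $\sigma_m^+$ is $Q(\omega)+\omega|Q'(\omega)|/2$. The Mills-ratio bound $|Q'(\omega)|\le(\omega+1/\omega)Q(\omega)$ and a union bound over the two bits give
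\begin{equation}
q\le(\omega^2+3)e_C.\label{eq:quadrant}
\end{equation}

\subsection{Classical data estimation at the Helstrom limit}
The Helstrom measurement for the coherent states $\ket{\alpha_k}$ is defined only on their span, so it does not control $q$. We extend it one photon number at a time. Put
\begin{equation}
\ket{v_{k,\ell}}=\hat D(\alpha_k)\ket\ell.
\end{equation}
Any finite set of these vectors is linearly independent, because their Bargmann functions are proportional to $(\zeta-\alpha_k^*)^\ell e^{\alpha_k\zeta}$. Let $\ket{w_{k,\ell}}$ be the component of $\ket{v_{k,\ell}}$ orthogonal to all $\ket{v_{j,\ell'}}$ with $\ell'<\ell$. Let $T_\ell$ be the $4\times4$ Gram matrix of these components, and set
\begin{equation}
\begin{aligned}
\ket{\mu_{k,\ell}}&=\sum_j\ket{w_{j,\ell}}(T_\ell^{-1/2})_{jk},\\
M_k&=\sum_{\ell\ge0}\dyad{\mu_{k,\ell}}.
\end{aligned}\label{eq:layered}
\end{equation}
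The $\ket{\mu_{k,\ell}}$ form an orthonormal basis. We call this projective measurement the \emph{layered receiver}. It depends only on the $\alpha_k$, and not on $N$ or $\e$.

Orthogonalising eigenvectors in order of their weight is an idea from multiple hypothesis testing \cite{ns11,li}, and the existence of some measurement with the optimal exponent follows from Ref.~\cite{chengliu}. The symmetric form \eqref{eq:layered} also gives the exact Helstrom error as $m\to0$, together with a small $q$. Let $e_H$ be the Helstrom symbol-error rate of the four coherent states $\ket{\alpha_k}$.

\begin{proposition}\label{prop:layered}
The layered receiver satisfies
\begin{gather}
e_H\le e_S\le e_H+mq,\label{eq:hel}\\
e_S\le18(1+m)e^{-2\xi n},\label{eq:chernoff}
\end{gather}
where $\xi=(\sqrt{m+1}-\sqrt m)^2$. At fixed $m$, no receiver has an error exponent in $n$ larger than $2\xi$. For every $y\in(0,1)$ with $y^2\ge1-(1+m)^{-2}$,
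\begin{equation}
q\le\frac{18}{y^2(1-y^2)}\exp\left(-2n\frac{1-y}{1+y}\right).\label{eq:q}
\end{equation}
\end{proposition}
The proof is in Appendix \ref{app:layered}.

\section{Results}\label{sec:results}
Since $m\le N+\e/2$, one value of $y$ in Eq.~\eqref{eq:q} serves for all $\eta$. At every loss, the layered receiver therefore has the optimal error exponent, and its rate falls short of $\R_0$ by at most $\Phi$ times a factor exponentially small in $n$ and independent of $\eta$. At high loss the statement becomes sharper.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $m\le1/(8n^2)$, and suppose that $q_n=710\,n^2e^{-2n}$ is at most $1/5$. The layered receiver achieves, simultaneously,
\begin{align}
e_S&\le e_H+mq_n,\\
\R&\ge\R_0-2q_n(N+1)\Phi.
\end{align}
In particular, for pure loss and $N=q_n^{-1/2}$,
\begin{equation}
\lim_{\eta\to0}e_S=e_H,\qquad\liminf_{\eta\to0}\frac{\R}{\Phi}\ge1-O(ne^{-n}).
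\end{equation}
\end{theorem}
\begin{proof}
The value $y=1/(2n)$ is allowed in Eq.~\eqref{eq:q} because $1-(1+m)^{-2}\le2m$. Using $(1-y)/(1+y)\ge1-2y$ and $1-y^2\ge3/4$, we get $q\le96e^2n^2e^{-2n}\le q_n$. Now apply Eqs.~\eqref{eq:hel}, \eqref{eq:cost} and \eqref{eq:R0low}.
\end{proof}

The remaining gap to capacity can be closed at the price of a polynomial factor in the error rate (Appendix \ref{app:exact}).

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that, for each $n\ge10$, one receiver achieves for all $m\le1/10$
\begin{align}
e_S&\le Cn^4e^{-2n}+m^3,\\
\R&\ge\R_0-Cm^{3/2}\ln(1/m).
\end{align}
For pure loss, fixed $n$ and $N=\eta^{-1/5}$, it follows that $\R/\Phi\to1$ as $\eta\to0$.
\end{theorem}

Gaussian receivers behave differently. Call a receiver \emph{Gaussian} if its outcome follows a POVM $\hat D(z)\varrho\hat D^\dagger(z)\,d^2z/\pi$ with $\varrho$ a Gaussian state, including homodyne limits. The decision rule and the processing of the remaining state are arbitrary. This class contains the teleporter of Ref.~\cite{source} at every squeezing and gain. Appendix \ref{app:gaussian} proves the following.

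\begin{theorem}\label{thm:gaussian}
Let $\e=0$ and require $e_C\le Q(\omega)$, with $\omega>0$. If $n<(1+m)\omega^2$, no Gaussian receiver meets the requirement. Otherwise, the largest distillable entanglement among those that do, even with two-way communication, is exactly $\R_t$ of Eq.~\eqref{eq:Rt} at
\begin{equation}
t=\frac{\omega^2}{n-m\omega^2}.\label{eq:topt}
\end{equation}
It is attained by the tap, and is at most $(1-\omega^2/n)\Phi/(1-\eta)$.
\end{theorem}

Table \ref{tab} compares the receivers for the excess noise and $10$ dB squeezing limit of Ref.~\cite{source}. Its entries follow from the bounds above, from $e_H\le5.6\times10^{-10}$ at $n=11$ [Eq.~\eqref{eq:el}], and from the expansion
\begin{equation}
\R_t\simeq\eta_t\left[N\ln\left(1+\frac1N\right)-\frac\e2\ln\frac{2e}{\eta_t\e}\right],
\end{equation}
where $\eta_t=\eta(1-t)$ and the error is $O(\eta^2\ln\eta)$.

\begin{table}[t]
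\caption{Received signal photons and entanglement rate at $60$ dB of loss, for $\e=0.025$, $N=2$ and $e_C\le10^{-9}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Receiver & $n$ & $\R/\Phi$\\ \hline
Teleporter, bound of Ref.~\cite{source} & -- & $0$\\
$10$ dB teleporter or tap, $z$ retained & $109$ & $\ge0.378$\\
Quadrant & $36$ & $\ge0.570$\\
Layered & $11$ & $\ge0.570$\\
No classical data ($\R_0$) & -- & $0.571$
\end{tabular}
\end{ruledtabular}
\end{table}

The gap grows when squeezing is unconstrained. Over $60$ dB of pure loss, Theorem \ref{thm:main} with $N=100$ and $n=12$ gives $e_S<10^{-9}$ and $\R>0.99\,\Phi$. By Theorem \ref{thm:gaussian}, a Gaussian receiver needs $n>3500$ to reach $e_C\le10^{-9}$ at that rate, whatever the value of $N$.

The other two measures used in Ref.~\cite{source}, the entanglement of formation and the secret-key rate, are bounded below by the distillable entanglement and hence by $\R$. The tap also dominates the original scheme at every parameter value. The output of Ref.~\cite{source} is a mixture of locally displaced copies of $\rho_t$, so by convexity its RCI and entanglement of formation cannot exceed those of $\rho_t$, even with the classical signal switched off.

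\section{Discussion}\label{sec:discussion}
We have separated two costs of carrying classical data on an entangled pulse. The first, the cutoff caused by bit errors, comes from discarding the symbol and the measurement record. It can be removed without changing the hardware. The second, the trade between signal power and entanglement rate, is unavoidable for Gaussian receivers but exponentially small for general ones. In principle, a high-loss link can deliver its classical symbols with the optimal error exponent while distributing entanglement at capacity.

These results have limits. The non-Gaussian receivers are specified by their measurement operators, and we give no optical circuit for them. As in Ref.~\cite{source}, we assume an ideal phase reference and asymptotic distillation. For $\e>0$ we approach the RCI of the unmodulated channel, which two-way protocols can exceed \cite{mele}, so our claims of optimal entanglement rate concern pure loss only. Theorem \ref{thm:gaussian} does not cover adaptive sequences of taps or photon counting, and it would be useful to know how close such receivers come to Theorem \ref{thm:main}.

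\appendix
\begin{widetext}

\section{Estimating the entanglement lost to a measurement}\label{app:cost}
We prove Proposition \ref{prop:cost} for a fixed symbol $k$; averaging over $k$ then gives the result. Up to a unitary on $B$, Bob measures $\{M_j^k\}$ on $\rho_{AB}$. Outcome $j$ has probability $p_j=\Tr[M_j^k\sigma_m]$. We write $S(\cdot\|\cdot)$ for the relative entropy.

\subsection{Reduction to Alice's mode}
Let $E$ purify $\rho_{AB}$. Each outcome has a single Kraus operator, so the conditional state of $ABE$ is pure and $S(\rho_{AB|j})=S(\rho_{E|j})$. All these entropies are finite, since $A$ and $E$ have finite energy. By concavity, $\sum_jp_jS(\rho_{E|j})\le S(\rho_E)=S(\rho_{AB})$. Therefore
\begin{equation}
\sum_jp_j\left[S(\rho_{A|j})-S(\rho_{AB|j})\right]\ge\R_0-I,\qquad I=\sum_jp_jS(\rho_{A|j}\|\sigma_N).\label{eq:I}
\end{equation}

To describe $\rho_{A|j}$, set
\begin{equation}
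\kappa=\frac{c^2}{m(m+1)},\qquad N'=N-\kappa m=N\,\frac{1-\eta+\eta\e/2}{1+m}.
\end{equation}
A phase-insensitive Gaussian channel $\Lambda$ of gain $\kappa$ that maps the vacuum to $\sigma_{N'}$ exists whenever $N'\ge\max(0,\kappa-1)$ \cite{gaussian}. This holds because $N'>0$ and $N'+1-\kappa=(N+1)(1-\eta N/m)\ge0$. Applying $\Lambda$ to one arm of a two-mode squeezed vacuum with $m$ photons per mode gives the moments $(N,m,c)$, and hence the state $\rho_{AB}$. It follows that
\begin{equation}
\rho_{A|j}=\Lambda(\tau_j),\qquad \tau_j=\frac{(\sqrt{\sigma_m}M_j^k\sqrt{\sigma_m})^T}{p_j},\label{eq:tau}
\end{equation}
with the transpose taken in the number basis.

\subsection{Wrong decisions}
The vacuum minimises the output entropy of a phase-insensitive Gaussian channel \cite{moe}, so $S(\rho_{A|j})\ge g(N')$. The photon number of $\rho_{A|j}$ is $N'+\kappa\Tr[\hat\ell\tau_j]$, and $-\ln\sigma_N=g(N)+g'(N)(\hat\ell-N)$. Define
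\begin{equation}
\chi=g(N)-g(N'),\qquad \chi'=g'(N)(N-N').
\end{equation}
Concavity of $g$ gives $0\le\chi'\le\chi$, and the preceding facts give
\begin{equation}
S(\rho_{A|j}\|\sigma_N)\le\chi-\chi'+\chi'\,\frac{\Tr[\hat\ell\tau_j]}{m}.
\end{equation}
By Eq.~\eqref{eq:tau}, $p_j\Tr[\hat\ell\tau_j]/m=\Tr[M_j^k\sigma_m^+]$. Summing over the wrong outcomes,
\begin{equation}
\sum_{j\ne k}p_jS(\rho_{A|j}\|\sigma_N)\le(\chi-\chi')\Tr[(\id-M_k^k)\sigma_m]+\chi'\Tr[(\id-M_k^k)\sigma_m^+]\le q\chi.\label{eq:wrong}
\end{equation}

\subsection{The correct decision}
We claim that for any states $\rho_0,\rho_1$, with $\rho_\lambda=(1-\lambda)\rho_0+\lambda\rho_1$ and $0<p\le1/5$,
\begin{equation}
(1-p)S(\rho_0\|\rho_p)\le p\,S(\rho_1\|\rho_p).\label{eq:rare}
\end{equation}
First take the dimension to be finite and restrict to the support of $\rho_0+\rho_1$. The function $f(\lambda)=S(\rho_\lambda\|\rho_p)$ has $f(p)=f'(p)=0$. With $\Delta=\rho_1-\rho_0$, the integral representation of the logarithm gives $f''(\lambda)=\int_0^\infty\Tr\{[\Delta(\rho_\lambda+v)^{-1}]^2\}\,dv$. Rescaling $v$ by $\lambda$,
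\begin{equation}
\lambda f''(\lambda)=\int_0^\infty\Tr[\Delta X\Delta X]\,dv,\qquad X=\left(\rho_\lambda/\lambda+v\right)^{-1}.
\end{equation}
The operator $\rho_\lambda/\lambda=\rho_1+(1/\lambda-1)\rho_0$ decreases with $\lambda$, so $X$ increases. The trace is monotone in each positive factor $X$, so $\lambda f''(\lambda)$ is nondecreasing. Taylor's formula about $p$ now gives
\begin{equation}
f(0)=\int_0^p\lambda f''(\lambda)\,d\lambda\le p^2f''(p),\qquad
f(1)=\int_p^1(1-\lambda)f''(\lambda)\,d\lambda\ge pf''(p)\left[\ln\frac1p-(1-p)\right].
\end{equation}
For $p\le1/5$ we have $\ln(1/p)\ge2(1-p)$, and Eq.~\eqref{eq:rare} follows.

In infinite dimensions, first apply the channel that keeps the lowest $L$ levels and replaces the rest by vacuum. By data processing, this does not increase the right-hand side of Eq.~\eqref{eq:rare}. The left-hand side is lower semicontinuous, so letting $L\to\infty$ proves the claim.

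Now take $p=1-p_k\le q$ and $\rho_0=\rho_{A|k}$, and let $\rho_1$ be the average of $\rho_{A|j}$ over the wrong outcomes. (If $p=0$, then $I=0$.) Then $\rho_p=\sigma_N$. By Eq.~\eqref{eq:rare} and convexity, the term $j=k$ of $I$ is at most the sum of the other terms. Equation \eqref{eq:wrong} thus gives $I\le2q\chi$. Finally, $g'(a)\le1/a$ and $\eta\le\Phi$ imply
\begin{equation}
\chi\le\ln\frac N{N'}=\ln\frac{1+\eta N+\eta\e/2}{1-\eta+\eta\e/2}\le\ln\frac{1+\eta N}{1-\eta}\le(N+1)\Phi.
\end{equation}
This proves Proposition \ref{prop:cost}.

\section{Characterising the layered receiver}
\subsection{Error probabilities}\label{app:layered}
We prove Proposition \ref{prop:layered}. Define
\begin{equation}
e_\ell=1-\ev{M_k}{v_{k,\ell}},\qquad
\delta_\ell=\sum_{j\ne k}\ \sum_{a,b\le\ell}\abs{\braket{v_{k,a}}{v_{j,b}}}^2.
\end{equation}
Neither depends on $k$, since the rotation $i^{\hat\ell}$ permutes the symbols. The Gram matrix $G_\ell$ of all $\ket{v_{k,a}}$ with $a\le\ell$ differs from $\id$ by $2\sqrt{\delta_\ell}$ in Hilbert--Schmidt norm.

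We have $\braket{\mu_{k,\ell}}{v_{k,\ell}}=(T_\ell^{1/2})_{kk}$, whose square is at least $1/(T_\ell^{-1})_{kk}$ by Jensen's inequality. As $T_\ell$ is a Schur complement of $G_\ell$, its inverse is the last diagonal block of $G_\ell^{-1}$. Let $G'$ be $G_\ell$ with row and column $(k,\ell)$ removed, and let $\gamma$ be that column without its diagonal entry. Then $1/(T_\ell^{-1})_{kk}=1-\gamma^\dagger G'^{-1}\gamma$ and $\norm{\gamma}^2\le\delta_\ell$. For $\delta_\ell\le1/6$ this gives
\begin{equation}
e_\ell\le\gamma^\dagger G'^{-1}\gamma\le\frac{\delta_\ell}{1-2\sqrt{\delta_\ell}}\le6\delta_\ell.\label{eq:el}
\end{equation}
For $\delta_\ell>1/6$, the bound $e_\ell\le6\delta_\ell$ is trivial.

Layer zero is the square-root measurement of the coherent states, which is optimal for a symmetric set of pure states \cite{ban}. Thus $e_0=e_H$, and Eq.~\eqref{eq:el} applies with $\delta_0=2e^{-2n}+e^{-4n}$. The operator inequality $\sigma_m\le\dyad0+m\sigma_m^+$ gives $e_S\le e_H+mq$. The received states arise from the coherent states by adding noise, so $e_S\ge e_H$. This proves Eq.~\eqref{eq:hel}.

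The overlap formula for two displaced thermal states reads
\begin{equation}
\Tr[y^{\hat\ell}\hat D(\beta)y^{\hat\ell}\hat D^\dagger(\beta)]=\frac1{1-y^2}\exp\left(-\abs{\beta}^2\frac{1-y}{1+y}\right).\label{eq:overlap}
\end{equation}
Let $\pi_\ell$ be a photon-number distribution whose tail obeys $W(a)=\sum_{\ell\ge a}\pi_\ell\le Ky^{2a}$. Then $W(\max\{a,b\})\le Ky^{a+b}$. Since $\abs{\alpha_j-\alpha_k}^2\ge2n$ for $j\ne k$,
\begin{equation}
\sum_\ell\pi_\ell\delta_\ell=\sum_{j\ne k}\sum_{a,b}W(\max\{a,b\})\abs{\mel{a}{\hat D(\alpha_j-\alpha_k)}{b}}^2\le\frac{3K}{1-y^2}\exp\left(-2n\frac{1-y}{1+y}\right).\label{eq:tail}
\end{equation}
The error probability $\sum_\ell\pi_\ell e_\ell$ is at most six times this.

Put $x=m/(1+m)$. For $\sigma_m$ the tail is $x^a$, so $K=1$ and $y=\sqrt x$ give Eq.~\eqref{eq:chernoff}. For $\sigma_m^+$ and $a\ge1$, Bernoulli's inequality gives
\begin{equation}
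W(a)=x^{a-1}[1+(a-1)(1-x)]\le[x(2-x)]^{a-1}.
\end{equation}
If $y^2\ge x(2-x)=1-(1+m)^{-2}$, both tails are at most $y^{2a-2}$ for all $a\ge0$. Taking $K=y^{-2}$ gives Eq.~\eqref{eq:q}.

It remains to show that $2\xi$ is the optimal exponent. Any symbol-error rate is at least half the minimum error for two neighbouring symbols. Mixing with $\sigma_m$ on a beamsplitter lowers $n$ at fixed $m$, so it suffices to treat integer $n$. Append $n-1$ modes in the state $\sigma_m$ and apply a balanced passive network. This converts the two hypotheses into $n$ copies of two displaced thermal states at squared distance $2$. By symmetry and convexity, their Chernoff distance is attained at the power $1/2$, and Eq.~\eqref{eq:overlap} with $y=\sqrt x$ shows that it equals $2\xi$. The error exponent cannot exceed the Chernoff distance \cite{ns09,chengliu}.

\subsection{Attaining the repeaterless bound}\label{app:exact}
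To prove Theorem \ref{thm:exact}, we adjust the POVM so that it learns nothing about the lowest three levels around each symbol. This is an analogue of the Knill--Laflamme conditions \cite{kl}.

Let $s=144\delta_2$. Equation \eqref{eq:tail} with $\pi_2=1$, $K=y^{-4}$ and $y=1/n$ gives $s\le576e^4n^4e^{-2n}$, which is below one for $n\ge10$. Let $V_k$ be the isometry with columns $\ket{v_{k,0}},\ket{v_{k,1}},\ket{v_{k,2}}$, and let $V=(V_1,\dots,V_4)$. The blocks $U_k$ of $U=VG_2^{-1}$ satisfy $V_k^\dagger U_{k'}=\delta_{kk'}\id$. Also $\norm{U}^2=\norm{G_2^{-1}}\le2$, since $2\sqrt{\delta_2}\le1/6$. Define
\begin{equation}
\tilde M_j=(1-s)M_j+\frac s4\id+(1-s)\sum_kU_k\left(\delta_{jk}\id-V_k^\dagger M_jV_k\right)U_k^\dagger.
\end{equation}
These operators sum to $\id$. Each bracket has norm at most $\Tr[V_k^\dagger(\id-M_k)V_k]=e_0+e_1+e_2\le18\delta_2=s/8$. The last term therefore has norm at most $s/4$, and $\tilde M_j\ge0$. By construction,
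\begin{equation}
V_k^\dagger\tilde M_jV_k=b_{jk}\id,\qquad b_{jk}=(1-s)\delta_{jk}+s/4.
\end{equation}
The state $\sigma_m$ has weight $x^3$ above level two, so $e_S\le3s/4+m^3$.

For the rate, fix $k$ and use Eqs.~\eqref{eq:I} and \eqref{eq:tau} with $\tilde M_j$. Data processing under $\Lambda$ gives $I\le S(\sigma_m)-\sum_jp_jS(\tau_j)$. Let $P$ project onto levels $0,1,2$ and put $Z_j=\tilde M_j^k-b_{jk}\id$. Then $\norm{Z_j}\le1$ and $PZ_jP=0$, so $Z_j=(\id-P)Z_j+PZ_j(\id-P)$. The operator norms $d_j=\norm{\tau_j-\sigma_m}\le1$ therefore satisfy
\begin{equation}
p_jd_j=\norm{\sqrt{\sigma_m}Z_j\sqrt{\sigma_m}-\Tr[\sigma_mZ_j]\,\sigma_m}\le2x^{3/2}+x^3\le3x^{3/2}.
\end{equation}
By Weyl's inequality, the two largest eigenvalues of $\tau_j$ are within $d_j$ of those of $\sigma_m$. Changing $\lambda\in[0,1]$ by at most $d$ changes $-\lambda\ln\lambda$ by at most $h(d)=d\ln(e/d)$, which is increasing and concave on $[0,1]$. The other eigenvalues of $\tau_j$ contribute nonnegative entropy, and those of $\sigma_m$ contribute $x^2[g(m)+2\ln(1/x)]$. For $m\le1/10$ we have $12x^{3/2}\le1$, and so
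\begin{equation}
I\le x^2[g(m)+2\ln(1/x)]+2h(12x^{3/2})=O\left(m^{3/2}\ln\frac1m\right),
\end{equation}
with an absolute constant. For $\e=0$ and $N=\eta^{-1/5}$ we have $m^{3/2}=\eta^{6/5}$. Equation \eqref{eq:R0low} then gives $1\ge\R/\Phi\ge1-O(\eta^{1/5}\ln(1/\eta))$.

\section{Optimal Gaussian receivers}\label{app:gaussian}
We prove Theorem \ref{thm:gaussian}. Achievability follows from Eqs.~\eqref{eq:ber} and \eqref{eq:Rt}. For the converse, let $\varrho$ have covariance matrix $\Gamma$ in shot-noise units. Homodyne limits are covered by allowing $(\id+\Gamma)^{-1}$ to be singular.

\subsection{Reduction to a tap}
Put
\begin{equation}
t=\Tr[(\id+\Gamma)^{-1}]=\frac{2+\Tr\Gamma}{1+\Tr\Gamma+\det\Gamma}\le1,\qquad\Gamma_0=t(\id+\Gamma)-\id.
\end{equation}
The positive matrix $(\id+\Gamma_0)^{-1}$ has unit trace. Hence $\Gamma_0>0$ and $\det\Gamma_0=1$, so $\Gamma_0$ describes a pure state. Tapping a fraction $t$, measuring it with the Gaussian POVM of covariance $\Gamma_0$ and rescaling adds noise $[(1-t)\id+\Gamma_0]/t=\Gamma$. This realises the given POVM with one Kraus operator per outcome. By the polar decomposition, every other realisation is this one followed by an outcome-dependent channel. Such a channel cannot increase the distillable entanglement.

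\subsection{Classical error rate}
The outcome has mean $(\pm\sqrt{2n},\pm\sqrt{2n})$ and covariance $\Sigma=(2m+1)\id+\Gamma$. Let $u=\Tr\Sigma^{-1}$. Even if Bob is told the other bit, his error on bit $i$ is at least $Q(\sqrt{2n(\Sigma^{-1})_{ii}})$. Convexity of $a\mapsto Q(\sqrt a)$ gives $e_C\ge Q(\sqrt{nu})$, so $u\ge\omega^2/n$.

If $\theta_1,\theta_2$ are the eigenvalues of $(\id+\Gamma)^{-1}$, concavity gives $u=\sum_i\theta_i/(1+2m\theta_i)\le t/(1+mt)$. Since $t\le1$, this forces $n\ge(1+m)\omega^2$. It also shows that $t_*=u/(1-mu)$ satisfies
\begin{equation}
\frac{\omega^2}{n-m\omega^2}\le t_*\le t.\label{eq:tstar}
\end{equation}

\subsection{Distillable entanglement}
The channel and tap divide Alice's outgoing mode into fractions $\eta t$, $\eta(1-t)$ and $1-\eta$, with vacuum at the other ports. We may therefore split off and measure the fraction $\eta t$ first. The remainder then passes through a pure-loss channel of transmissivity $\eta'=\eta(1-t)/(1-\eta t)$. Conditioned on the outcome, the input to that channel has covariance
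\begin{equation}
[1+2(1-\eta t)N]\,\id-4\eta(1-\eta t)N^2\,\Sigma^{-1}.
\end{equation}
With its mean removed, it has $N_*=(1-\eta t)N(1-mu)$ photons. The symbol and outcome affect only local displacements. The shared state, including its classical records, can thus be prepared by local operations and classical communication from one use of that channel at photon number $N_*$.

The two-way capacity under this constraint is $g(N_*)-g((1-\eta')N_*)$ \cite{finite,finite2}. Using $1-mu=1/(1+mt_*)$ and $t\ge t_*$, the distillable entanglement is at most
\begin{equation}
g\left(\frac{(1-\eta t)N}{1+mt_*}\right)-g\left(\frac{(1-\eta)N}{1+mt_*}\right)\le\R_{t_*}.
\end{equation}

Lastly, write $\R_t=\int_{1-\eta}^{1-\eta t}\nu g'(\nu a)\,da$ with $\nu=N/(1+mt)$. The integrand is positive, increases with $\nu$ and is at most $1/a$. So $\R_t$ decreases with $t$, and Eq.~\eqref{eq:tstar} bounds $\R_{t_*}$ by its value at Eq.~\eqref{eq:topt}. The same integral gives $\R_t\le(1-t)\eta/(1-\eta)$. Together with $t\ge\omega^2/n$ and $\eta\le\Phi$, this completes the proof.

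\end{widetext}
\end{document}
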